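\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\n}{{\vec n}}
\newcommand{\db}{\bar\partial}
\newcommand{\E}{\mathsf E}
\newcommand{\Od}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Mehler--Heine asymptotics]{Sharp Mehler--Heine asymptotics for modified Jacobi--Angelesco polynomials across the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
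We study multiple orthogonal polynomials for two modified Jacobi weights on $[a,0]$ and $[0,1]$ near the common endpoint. For analytic weights, diagonal multi-indices and $a=-1+O(n^{-1/2})$, Deschout and Kuijlaars proved a Mehler--Heine formula with error $O(n^{-1/6})$. We prove a formula that holds for every $a<0$ and all multi-indices with $n_1\asymp n_2\asymp n$, uniformly through the phase transition. The modifying factors need only be H\"older continuous of some order $s>0$. The error is $O(n^{-s})$ for $s<1$ and $O(n^{-1})$ for $s>1$. In the double scaling regime we obtain an expansion with remainder $O(n^{-s})$ for every $s$. These rates are optimal. The proof combines a local parametrix that matches on a fixed circle with a $\db$ comparison argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

In an Angelesco system the orthogonality conditions for a polynomial are shared among intervals with disjoint interiors. Gonchar and Rakhmanov \cite{GR} found the limiting distribution of the zeros. For disjoint intervals strong asymptotics are known in great generality, see \cite{ADY,Y1,Y2} and the references there.

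When two intervals touch, as in the example of Kaliaguine \cite{Ka}, a new local behavior can occur at the common endpoint. For Jacobi weights on $[-1,0]$ and $[0,1]$ it is described by a Mehler--Heine formula of Takata \cite{Ta} and Tulyakov \cite{Tu}, see also \cite{VA}. Deschout and Kuijlaars \cite{DK} extended the formula to weights with analytic factors and to a double scaling limit. Their paper is our starting point. Its error term is $O(n^{-1/6})$, as is the one for the correlation kernel in \cite{DK2}. This exponent comes from matching parametrices on a shrinking circle, a known difficulty in Riemann--Hilbert (RH) problems of larger size \cite{KM,Mo}.

In this paper we determine the true size of the error. We also remove three restrictions of \cite{DK}: the analyticity of the weights, the equality of the two indices, and the boundedness of the double scaling parameter.

\subsection{Modified Jacobi--Angelesco weights}

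For $s>0$, let $C^s$ consist of the functions whose derivative of order $\lceil s\rceil-1$ is H\"older continuous with exponent $s+1-\lceil s\rceil\in(0,1]$.

\begin{definition}
Let $a<0$, $\Delta_1=[a,0]$, $\Delta_2=[0,1]$ and $\alpha,\beta,\gamma>-1$. Let $h_j=e^{f_j}$ with real $f_j\in C^s(\Delta_j)$, and put
\[
w_1(x)=(x-a)^\alpha|x|^\beta h_1(x)\ \text{ on }\Delta_1,\qquad
w_2(x)=x^\beta(1-x)^\gamma h_2(x)\ \text{ on }\Delta_2 .
\]
For $\n=(n_1,n_2)$ we write $N=n_1+n_2$ and $\nu_j=n_j/N$. We denote by $P_\n$ the monic polynomial of degree $N$ with $\int_{\Delta_j}P_\n(x)x^kw_j(x)\,dx=0$ for $0\le k<n_j$, $j=1,2$.
\end{definition}

We call the weights analytic if each $f_j$ is analytic near $\Delta_j$. Let $\Gamma$ be a counterclockwise Hankel loop around $(-\infty,0]$ lying in $|t|\ge1$, and let
\begin{equation}\label{Q}
Q(z;\tau)=\frac1i\int_\Gamma t^{-\beta-1}\exp\Big(t+\frac{\tau z}t-\frac{z^2}{2t^2}\Big)dt
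=2\pi\sum_{k\ge0}\frac{\mathit{He}_k(\tau)\,z^k}{k!\,\Gamma(\beta+k+1)},
\end{equation}
where $\mathit{He}_k$ are the monic Hermite polynomials for $e^{-x^2/2}$. Theorem 1.4 of \cite{DK} says that for analytic weights and $a=-1+\sqrt2\,\tau n^{-1/2}$,
\begin{equation}\label{DK}
P_{n,n}\Big(\frac z{\sqrt2\,n^{3/2}}\Big)=(-1)^nC_n\big(Q(z;\tau)+O(n^{-1/6})\big)
\end{equation}
with an explicit constant $C_n$. (In the statement of that theorem $\tau z/t$ is printed with a minus sign. Its proof and \cite{DK2} have the sign used here. We write errors additively because $Q$ has zeros.)

\subsection{The phase transition}

Throughout, $(a,\nu_1)$ ranges over an arbitrary fixed compact subset of $(-\infty,0)\times(0,1)$. The constants in $O$, $\lesssim$ and $\asymp$ depend only on this set, on $\alpha,\beta,\gamma,s$, on a bound for $\|f_j\|_{C^s}$, and on the number $K$ below. In statements about analytic weights, the $C^s$ norm is replaced by the supremum over a fixed complex neighborhood.

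All our parameters come from the rational function
\begin{equation}\label{Z}
Z(\xi)=\ell\Big(\xi+\frac{\theta\nu_1^2}{\xi+\nu_1}+\frac{(1-\theta)\nu_2^2}{\xi-\nu_2}\Big)+\ell_0,
\qquad 0<\theta<1,\quad \ell>0,\quad \ell_0\in\mathbb R .
\end{equation}
For disjoint intervals this uniformization is used in \cite{Y2}. The critical points of $Z$ are $0$ and three points $q_a<-\nu_1<q_0<\nu_2<q_1$. We put
\[
p(\xi)=(\xi+\nu_1)(\xi-\nu_2),\qquad
u(\xi)=\frac{p(\xi)Z'(\xi)}\xi=\frac{\ell(\xi-q_a)(\xi-q_0)(\xi-q_1)}{p(\xi)} .
\]

\begin{proposition}\label{prop:Z}
There are unique $\theta,\ell,\ell_0$ with $Z(q_e)=e$ for $e=a,0,1$, and they are real analytic in $(a,\nu_1)$. We have $u'(q_0)>0$, so that near $q_0$ we can write
\[
Z=u^2G'(u),\qquad G(u)=g_1u+g_2u^2+g_3u^3+\cdots .
\]
With $b=Z(0)$ we have $|g_1|\asymp|q_0|\asymp|b|^{1/3}$, $g_2<0$ and $g_3=O(|g_1|)$.
\end{proposition}

We also write $q_b=0$. The zeros of $P_\n$ are asymptotically distributed on $\Sigma_1=[a,\min(b,0)]$ and $\Sigma_2=[\max(b,0),1]$. The transition takes place when the gap closes, that is, when $b=0$. For each $\nu_1$ this happens at exactly one value of $a$, which is $-1$ if $\nu_1=1/2$.

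The set where $\theta\nu_1^2|\xi+\nu_1|^{-2}+(1-\theta)\nu_2^2|\xi-\nu_2|^{-2}>1$ has two components $\Omega_1\ni-\nu_1$ and $\Omega_2\ni\nu_2$. We orient their boundaries counterclockwise. The weights enter through
\begin{gather*}
A^\circ(\xi)=\Big(\frac\ell{u'(\xi)}\Big)^{1/2}\Big(\frac{\xi+\nu_1}{\xi-q_a}\Big)^\alpha\Big(\frac{\ell(\xi-q_0)}{u(\xi)}\Big)^\beta\Big(\frac{\xi-\nu_2}{\xi-q_1}\Big)^\gamma,\\
\lambda_k=\sum_{j=1}^2\frac1{2\pi i}\oint_{\partial\Omega_j}\frac{f_j(Z(\xi))-f_j(0)}{(\xi-q_0)^{k+1}}\,d\xi,\qquad k=0,1 .
\end{gather*}
If $s\le1/2$, the integral for $\lambda_1$ may diverge, and we set $\lambda_1=0$ instead. Finally, let
\begin{gather*}
\sigma=\sqrt{-2g_2},\qquad \kappa=\frac{(\log A^\circ)'(q_0)+\lambda_1}{u'(q_0)},\qquad
\tau^\circ=\frac{g_1\sqrt N}\sigma,\qquad \tau_\n=\tau^\circ+\frac\kappa{\sigma\sqrt N},\\
C_\n=(2\pi)^{-1/2}A^\circ(q_0)\,e^{\lambda_0}\,N^{\beta+1/2}\,\ell^N(q_0+\nu_1)^{n_1}(\nu_2-q_0)^{n_2}>0 .
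\end{gather*}

\subsection{Main results}

The first theorem places no restriction on $\tau^\circ$, which may be as large as a multiple of $\sqrt N$.

\begin{theorem}\label{thm:main}
Let $s>0$ and $K>0$. As $N\to\infty$, uniformly for complex $|z|\le K/(1+|\tau^\circ|)$,
\begin{equation}\label{main}
P_\n\Big(\frac z{\sigma N^{3/2}}\Big)=(-1)^{n_2}C_\n\big(Q(z;\tau_\n)+O(\varepsilon_N)\big),\qquad
\varepsilon_N=\begin{cases}N^{-s},&s<1,\\ N^{-1}\log(2+|\tau^\circ|),&s=1,\\ N^{-1},&s>1.\end{cases}
\end{equation}
\end{theorem}

The range of $z$ is the scale on which $Q$ varies, since $Q(x/\tau;\tau)\to2\pi x^{-\beta/2}I_\beta(2\sqrt x)$ as $|\tau|\to\infty$. Thus \eqref{main} covers the critical regime, the Bessel regime, and everything between them. In the critical regime more smoothness gives more terms.

\begin{theorem}\label{thm:exp}
Let $s>0$ and $K>0$. There are polynomials $\mathcal P_0=1,\mathcal P_1,\dots$ in two variables, with bounded coefficients that depend on $a,\nu_1$ and the weights but not on $N$, such that uniformly for $|\tau^\circ|\le K$ and $|z|\le K$,
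\begin{equation}\label{exp}
P_\n\Big(\frac z{\sigma N^{3/2}}\Big)=(-1)^{n_2}C_\n\Big(\sum_{0\le k<2s}N^{-k/2}\,\mathcal P_k(z,\partial_\tau)Q(z;\tau^\circ)+O(N^{-s})\Big).
\end{equation}
For analytic weights the expansion holds to all orders, with coefficients smooth in $(a,\nu_1)$.
\end{theorem}

The rates are optimal, already in the symmetric case.

\begin{theorem}\label{thm:sharp}
Let $a=-1$ and $\n=(n,n)$.
\begin{enumerate}
\item[(a)] Let $s>0$ and $0<\epsilon_n\to0$. With $f_1=0$, there is $f_2\in C^s$ for which the remainder in \eqref{exp} at $z=0$ is not $O(\epsilon_nn^{-s})$. The same holds for \eqref{main}.
\item[(b)] If $w_1=w_2=1$, there are no sequences $C_n',\sigma_n',\tau_n'$ such that $P_\n(z/\sigma_n')=C_n'\big(Q(z;\tau_n')+o(1/n)\big)$ uniformly for $|z|\le1$.
\end{enumerate}
\end{theorem}

For $\n=(n,n)$ and any $a<0$ the parameters are elementary. With $t_\pm=\frac13(a+1\pm\sqrt{a^2-a+1})$,
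\begin{equation}\label{diag}
\begin{gathered}
\sigma N^{3/2}=\sqrt{2/|a|}\;n^{3/2},\qquad \tau^\circ=(1+a)\sqrt{n/(2|a|)},\\
C_\n=\frac{(2/3)^\beta}{\sqrt{3\pi}}\,\Upsilon(a)\,n^{\beta+1/2}\Big(\frac{4|a|}{27}\Big)^n,\qquad
\Upsilon(a)=(t_-/a)^\alpha\,t_+^\gamma\,e^{\lambda_0}.
\end{gathered}
\end{equation}
The constant $C_n$ in \eqref{DK} is obtained on replacing $\Upsilon(a)|a|^n$ by $\Upsilon(-1)e^{-\tau\sqrt{2n}-\tau^2}$.

\begin{corollary}\label{cor}
For analytic weights, the error term in \eqref{DK} equals
\[
\frac1{\sqrt{2n}}\Big(\tau z\,\partial_z+(\tau^2+2\kappa)\,\partial_\tau+2\tau\frac{\Upsilon'(-1)}{\Upsilon(-1)}-\frac43\tau^3\Big)Q(z;\tau)+O(n^{-1}),
\]
with $\kappa$ taken at $a=-1$. On compact disks its exact order is $n^{-1/2}$, unless $\tau=\kappa=0$.
\end{corollary}

\begin{remark}
We do not treat the marginal directions $n_1/n_2\to0,\infty$, and as in \cite{DK} both weights have the same exponent at $0$. We do not claim that the logarithm in \eqref{main} is needed.
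\end{remark}

\subsection{Overview of the rest of the paper}

Sections \ref{sec:RH} and \ref{sec:RS} introduce the RH problem and the Riemann surface. Unlike \cite{DK}, we keep the moving branch point $b$.

Section \ref{sec:SD} treats analytic weights. The parametrix in \cite{DK} consists of contour integrals with a model phase. We use truncated integrals with the exact phase and amplitude, in the spirit of Maslov's canonical operator. They match to order $1/N$ on a fixed circle.

Section \ref{sec:H} compares H\"older weights with analytic ones. It uses the $\db$ method of McLaughlin and Miller \cite{MM}, which was applied to a single Jacobi-type weight in \cite{BY,Tr}. The comparison of RH problems for two weights appears, for example, in \cite{DO}. The theorems are proved in Section \ref{sec:proofs}.

\section{First tool: the RH problem}\label{sec:RH}

We number rows and columns by $0,1,2$ and write $\E_{jk}$ for the matrix units. By \cite{VGK}, see also \cite[Section 2.1]{DK}, there is a $3\times3$ matrix function $Y$, analytic off $[a,1]$, with
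\begin{equation}\label{jump}
Y_+=Y_-(I+w_j\E_{0j})\quad\text{inside }\Delta_j,
\end{equation}
such that $Y\diag(z^{-N},z^{n_1},z^{n_2})$ tends to an invertible diagonal matrix at infinity. Each row consists of a polynomial and two Cauchy transforms, and row $0$ is
\[
\mathbf y(z)=\Big(P_\n(z),\ \frac1{2\pi i}\int_{\Delta_1}\frac{P_\n w_1\,dx}{x-z},\ \frac1{2\pi i}\int_{\Delta_2}\frac{P_\n w_2\,dx}{x-z}\Big).
\]
The constant factors in rows $1$ and $2$ will be fixed in Section \ref{sec:outer}.

Put $\mathcal C(z)=I+\sum_j\E_{0j}\frac1{2\pi i}\int_{\Delta_j}\frac{w_j\,dx}{x-z}$. Then $Y\mathcal C^{-1}$ is a polynomial matrix with constant nonzero determinant. In particular, rows $1$ and $2$ of $Y^{-1}$ are polynomials.

We call $M$ a \emph{local solution} in a disk if $M\mathcal C^{-1}$ is analytic there. For this it suffices that $M$ is analytic off $[a,1]$, satisfies \eqref{jump}, has an analytic column $0$, and is $O(|z-e|^{c-1})$ at $e=a,0,1$ for some $c>0$. The determinant of a local solution is analytic. If it has no zeros, then $YM^{-1}$ is analytic in the disk.

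\section{Second tool: the Riemann surface}\label{sec:RS}

\subsection{Proof of Proposition \ref{prop:Z}}

The function $Z'$ has one zero to the left of $-\nu_1$ and one to the right of $\nu_2$. Between the poles it is concave, tends to $-\infty$ at both ends, and vanishes at $0$. This locates the critical points.

Let $\Omega_0$ be the exterior of $\Omega_1\cup\Omega_2$. Each $\Omega_k$ contains one pole of $Z$, and $Z$ is real on its boundary. Hence $Z$ maps $\Omega_k$ conformally onto the sphere with real slits. Moreover $Z$ increases along the boundary of the upper half of $\Omega_0$, so the critical values are ordered like the critical points. The zeros and poles of $u$ interlace, and therefore
\begin{equation}\label{herg}
\frac1{u(\xi)}=\sum_{e=a,0,1}\frac{k_e}{\xi-q_e},\qquad k_e>0 .
\end{equation}
In particular $u'>0$ on the real line.

Take $\ell=1$, $\ell_0=0$ for the moment, and consider the ratio $(Z(q_0)-Z(q_a))/(Z(q_1)-Z(q_0))$. As $\theta\to0$ we have $q_a,q_0\to-\nu_1$ and $q_1\to2\nu_2$, and the first pole term in \eqref{Z} is $O(\sqrt\theta)$ at the critical points. So the ratio tends to $0$. Likewise it tends to $\infty$ as $\theta\to1$.

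Suppose its $\theta$-derivative vanishes. Then some function $\partial_\theta Z-c'Z-c''$ vanishes at $q_a,q_0,q_1$, and hence is a multiple of $u$. Its derivative at $0$ is zero, while $u'(0)>0$, so it vanishes identically. This is impossible, because $\partial_\theta Z$ is nonconstant and bounded at infinity. Thus the ratio equals $|a|$ for exactly one $\theta$, which is analytic in $(a,\nu_1)$ and determines $\ell$ and $\ell_0$.

From $Z'=\xi u/p$ we get $|g_1|\asymp|q_0|\asymp|b|^{1/3}$ and $|q_0|\asymp|Z''(0)|\asymp|\theta-\nu_1|$. If $q_0=0$, then $Z=\ell\xi^3/p$ and $u^3/Z=\ell^2p\,(3-\xi p'/p)^3$. This is negative at $0$ and has zero derivative there. So $g_2<0$ and $g_3=0$ when $\theta=\nu_1$, and $g_3=O(|g_1|)$ follows.

Let $\xi_k(z)\in\Omega_k$ be the inverse branches of $Z$. Thus $\xi_j$ is defined off $\Sigma_j$ for $j=1,2$, and $\xi_0$ off $\Sigma_1\cup\Sigma_2$. Put
\begin{equation}\label{Phi}
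\Phi(\xi)=\ell^N(\xi+\nu_1)^{n_1}(\xi-\nu_2)^{n_2},\qquad \Phi_k=\Phi\circ\xi_k,\qquad\text{so that}\quad d\log\Phi=N\,dZ/u .
\end{equation}
The product $\Phi_0\Phi_1\Phi_2$ is constant, so $\sum_k1/u(\xi_k(z))=0$. If $q_0\ne0$, we let $z\to0$ and find $2g_2/g_1=-1/u(q_0^*)$, where $q_0^*\in(-\nu_1,\nu_2)$ is the simple zero of $Z$. Both $g_1$ and $u(q_0^*)$ have the sign of $q_0^*-q_0$. Hence $g_2<0$. \qed

\medskip
From now on $b\ge0$, so that $q_0\le0$. The case $b<0$ is the mirror image under $x\mapsto-x$; the arguments do not use that the right endpoint equals $1$.

\subsection{Outer parametrix}\label{sec:outer}

Let
\[
\mathbf v(\xi)=\Big(1,\ \frac{i\nu_1\sqrt\theta}{\xi+\nu_1},\ \frac{i\nu_2\sqrt{1-\theta}}{\xi-\nu_2}\Big)^{T},
\]
and let $V(z)$ have the columns $(\ell/Z'(\xi_k))^{1/2}\mathbf v(\xi_k)$. The root equals $1$ at infinity and is cut along the upper halves of $\partial\Omega_1$ and $\partial\Omega_2$. Its argument is $\pi/2$ on $(-\nu_1,q_0)$ and $-\pi/2$ on $(0,\nu_2)$. By \eqref{Z},
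\begin{equation}\label{szk}
\big(V(\zeta)^TV(z)\big)_{kl}=\frac{Z(\xi)-Z(\xi')}{(\xi-\xi')\,Z'(\xi)^{1/2}Z'(\xi')^{1/2}},\qquad \xi=\xi_k(\zeta),\quad \xi'=\xi_l(z).
\end{equation}
In particular $V^{-1}=V^T$. For $\xi\in\Omega_0$ put
\begin{equation}\label{lam}
\lambda(\xi)=\sum_{j=1}^2\frac1{2\pi i}\oint_{\partial\Omega_j}\frac{f_j(Z(\xi'))}{\xi'-\xi}\,d\xi' .
\end{equation}
Its nontangential limit at $q_0$ is $\lambda_0$. For $s>1/2$ its nontangential derivative there is $\lambda_1$.

Until the end of Section \ref{sec:SD} the weights are analytic. Moving the contours into $\Omega_j$, we continue $\lambda$ to a fixed neighborhood of $\overline{\Omega}_0$. The function $\lambda+f_j\circ Z$ extends analytically to $\Omega_j$. With principal powers, and with $\xi=\xi_k(z)$ in $D_k$, define the Szeg\H{o} functions
\begin{align*}
D_0&=\Big(\frac{\xi+\nu_1}{\xi-q_a}\Big)^\alpha\Big(\frac{\ell(\xi-q_0)}z\Big)^\beta\Big(\frac{\xi-\nu_2}{\xi-q_1}\Big)^\gamma e^{\lambda(\xi)},\\
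D_1&=\Big((z-a)\frac{\xi+\nu_1}{\xi-q_a}\Big)^\alpha\big(\ell(q_0-\xi)\big)^\beta\Big(\frac{\xi-\nu_2}{\xi-q_1}\Big)^\gamma e^{\lambda(\xi)+f_1(z)},\\
D_2&=\Big(\frac{\xi+\nu_1}{\xi-q_a}\Big)^\alpha\big(\ell(\xi-q_0)\big)^\beta\Big((1-z)\frac{\xi-\nu_2}{\xi-q_1}\Big)^\gamma e^{\lambda(\xi)+f_2(z)}.
\end{align*}
They are analytic and nonzero on their sheets, including infinity, and $D_{j,\pm}=w_jD_{0,\mp}$ on $\Sigma_j$. Put $\Lambda_k=\Phi_kD_k$ and $\Lambda=\diag(\Lambda_0,\Lambda_1,\Lambda_2)$. The columns of $V\Lambda$ satisfy
\begin{equation}\label{outjump}
(V\Lambda)_{j,+}=w_j(V\Lambda)_{0,-},\qquad (V\Lambda)_{0,+}=-w_j^{-1}(V\Lambda)_{j,-}\qquad\text{on }\Sigma_j .
\end{equation}
The function $\det(V\Lambda)$ has no jumps and is bounded, so it is a nonzero constant. We normalize rows $1$ and $2$ of $Y$ so that $Y(V\Lambda)^{-1}\to I$ at infinity.

\subsection{Uniform estimates}

Fix a disk $\mathbb D$ centered at $0$ and containing $[a-2,3]$. On $\mathbb D$ put
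\[
d(z)=\dist(z,\{a,0,b,1\}),\qquad r(z)=|z|+b,\qquad \omega=d^{-1/4}r^{-1/12},\qquad T=Nb^{2/3}\asymp(\tau^\circ)^2 .
\]
The local large parameter is
\[
m(z)=Nr^{2/3}(d/r)^{3/2}\ \text{ if }d(z)=|z-b|,\qquad m(z)=Nr^{2/3}(d/r)^{1/2}\ \text{ otherwise}.
\]
Let $\Sigma_0=[0,b]$. For a small constant $c_0$ define lenses and disks by
\[
\mathcal L_j=\{x+iy:x\in\Sigma_j,\ |y|<c_0d(x)\},\qquad U_e=\{|z-e|<2c_0r(e)\},
\]
where $j=0,1,2$ and $e=a,0,b,1$. Multiples of a disk are taken about its center. Outside the disks $\frac12U_e$ we have $d\asymp r$.

\begin{lemma}\label{lem:est}
If $c_0$ is small, then for $z,\zeta\in\mathbb D$ and $t=|z-\zeta|$,
\begin{gather}
\|V(z)\|\lesssim\omega(z),\qquad \|V(\zeta)^{-1}V(z)\|\lesssim\omega(\zeta)\omega(z)\big(r(\zeta)+r(z)\big)^{2/3},\label{V1}\\
\frac{\omega(\zeta)}{\omega(z)}\|V(\zeta)^{-1}V(z)\|\lesssim1+\sqrt{\frac t{d(\zeta)}}+\frac t{\sqrt{d(\zeta)r(\zeta)}},\label{V2}\\
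|\Lambda_j/(w_j\Lambda_0)|\lesssim\exp(-c\,m|\im z|/d)\qquad\text{in }\mathcal L_j,\ j=1,2,\label{band}\\
|w_2\Lambda_0/\Lambda_2|\lesssim|z/b|^{\beta/2}\exp\big(-cT|1-z/b|^{3/2}\big)\qquad\text{in }\mathcal L_0\cup2U_0 .\label{gap}
\end{gather}
\end{lemma}

\begin{proof}
On $Z^{-1}(\mathbb D)$ we have $|p|\asymp1$ and
\begin{equation}\label{fact}
Z(\xi)-e=\ell(\xi-q_e)^2(\xi-q_e^*)/p(\xi),\qquad |q_e^*-q_e|\asymp|Z''(q_e)|\asymp r(e)^{1/3}.
\end{equation}
Hence $|\xi_k|\lesssim r^{1/3}$ and $|\xi_k-q_e|\gtrsim d^{1/2}r^{-1/6}$ for all $k$ and $e$. In $2U_e$ the two branches that meet at $e$ satisfy $|\xi_k-q_e|\asymp d^{1/2}r^{-1/6}$. The third stays at distance $\asymp r^{1/3}$ from them and has $|Z'(\xi_k)|\asymp r^{2/3}$.

The identity $Z(\xi)-z=\ell\prod_k(\xi-\xi_k)/p(\xi)$ gives
\[
\prod_{k<l}|\xi_k-\xi_l|^2\asymp\prod_k|Z'(\xi_k)|\asymp\prod_e|z-e|\asymp dr .
\]
Each difference is $O(r^{1/3})$, and so
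\begin{equation}\label{sep}
|\xi_k-\xi_l|\gtrsim d^{1/2}r^{-1/6},\qquad |Z'(\xi_k)|\gtrsim d^{1/2}r^{1/6}=\omega^{-2}.
\end{equation}
The difference quotient in \eqref{szk} is $O((r(\zeta)+r(z))^{2/3})$. This proves \eqref{V1}.

If $d(\zeta)\gtrsim r(\zeta)$ or $t\gtrsim r(\zeta)$, then \eqref{V2} follows from \eqref{V1}. Otherwise $z$ and $\zeta$ lie in the same disk $U_e$. The entry of \eqref{szk} that pairs the third branch with itself is then bounded. In the other entries the difference quotient is $O(r^{1/6}(d(z)+d(\zeta))^{1/2})$. So the left side of \eqref{V2} is $O\big((1+d(z)/d(\zeta))^{1/2}\big)$, which suffices.

By \eqref{Phi}, the logarithmic derivative of $\Phi_j/\Phi_0$ is $N/u(\xi_j)-N/u(\xi_0)$. For $x\in\Sigma_j$ the points $\xi_{0,+}(x)$ and $\xi_{j,+}(x)$ are conjugate. By \eqref{herg} the derivative at $x+i0$ equals
\[
2iN\im\xi_{0,+}\sum_ek_e|\xi_{0,+}-q_e|^{-2},
\]
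and by \eqref{sep} its modulus is $\gtrsim m/d$. Its continuation to $|z-x|<d(x)/2$ is $O(m/d)$. By Cauchy's estimate it changes little on $|z-x|<c_0d(x)$, and integration in the vertical direction gives the exponent in \eqref{band}. The factor $|D_j/(w_jD_0)|$ is $\asymp1$ in $\mathcal L_j$, because there $|\xi_j-q_e|\asymp|\xi_0-q_e|$ for every $e$.

For $0<x<b$ we have $q_0<\xi_0<0<\xi_2<\nu_2$, and \eqref{herg} gives $1/u(\xi_0)-1/u(\xi_2)\gtrsim(b-x)^{1/2}b^{-5/6}$. Integration from $b$ gives the exponent in \eqref{gap} on $(0,b)$. It extends to $\mathcal L_0$ as before. It extends to $2U_0$ because each $\log\Phi_k$ varies there by $O(c_0^{1/2}T)$. Finally $|w_2D_0/D_2|\asymp|(\xi_0-q_0)/(\xi_2-q_0)|^\beta\asymp|z/b|^{\beta/2}$.
\end{proof}

\section{Steepest descent analysis for analytic weights}\label{sec:SD}

The jump condition \eqref{jump} is linear, so its solutions can be glued by cutoff functions. We do this instead of introducing new contours.

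\subsection{Opening of the lenses}

Let $\chi_j$ be a cutoff supported in $\overline{\mathcal L}_j$, equal to $1$ on the lens of half the opening, with $|\nabla\chi_j|\lesssim1/d$. For $\pm\im z>0$ put
\[
M_\infty=V\Lambda L,\qquad L=I\pm\sum_{j=1}^2\chi_jw_j^{-1}\E_{j0}\pm\tfrac12\chi_0w_2\E_{02}.
\]
By \eqref{outjump}, $M_\infty$ satisfies \eqref{jump} away from the branch points. Outside the disks $\frac12U_e$, Lemma \ref{lem:est} gives $\Lambda(\db L)\Lambda^{-1}=O(e^{-cm}/r)$.

\subsection{Bessel and Airy parametrices}\label{sec:BA}

Let $e\in\{a,1\}$, or let $e\in\{0,b\}$ and $T$ be large. Then there is a local solution $M_e$ in $U_e$ such that
\begin{equation}\label{match}
M_e=V\big(I+O(1/m)\big)\Lambda L\qquad\text{wherever }m\gtrsim1 .
\end{equation}
It is the Bessel parametrix of \cite[Section 6]{KMVV} for $e=a,0,1$ and the Airy parametrix of \cite[Section 7]{DKMVZ} for $e=b$. It acts on the two columns that meet at $e$, and its lens factors are undone. Estimate \eqref{match} is the large argument asymptotics of these model solutions. It is uniform in $b$: after scaling $z-e$ by $r(e)$, the conformal maps and the ratios $D_j/(w_jD_0)$ range over compact families, and the large parameter is $Nr(e)^{2/3}$. For $e=a,1$ the error term has a full expansion in $1/N$ on $U_e\setminus\frac12U_e$.

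The point $e=0$ needs two comments. First, column $0$ of $M_0$ is as follows. Put $\phi=\frac12\log(\Phi_0/\Phi_1)$, and write $z^{\beta/2+1/4}D_0$ times column $0$ of $V$ as $\mathbf a(z)+\sqrt z\,\mathbf b(z)$, with analytic $\mathbf a,\mathbf b$. Then the column is
\begin{equation}\label{bessel}
\sqrt{2\pi\phi}\;z^{-\beta/2-1/4}\,\Phi_0e^{-\phi}\big(\mathbf a\,I_\beta(\phi)+\sqrt z\,\mathbf b\,I_\beta'(\phi)\big).
\end{equation}

Second, to obtain the jump on $(0,b)$, we add to column $2$ the Cauchy transform over $[0,3c_0b]$ of $w_2$ times \eqref{bessel}. The proof of \eqref{gap} shows that $|\Phi_0(\zeta)/\Phi_2(z)|\le e^{-cT}$ for $\zeta,z\in2U_0$. Apart from the integrable factor $|\zeta/b|^\beta$, all other factors are bounded by powers of $T$ when $m(z)\gtrsim1$. So the addition changes the error in \eqref{match} by $O(T^Ce^{-cT})$.

\subsection{Local parametrix around the merging branch points}

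Let $b$ be small. We use $u$ as a local coordinate at $q_0$ and regard $A=A^\circ e^\lambda$ as a function of $u$. Fix a small $u_*>0$ and put $F(u)=z/u+G(u)$. For $\varphi$ analytic on $|u|\le u_*$ define
\begin{align*}
\psi_0[\varphi](z)&=\frac{N^\beta}{2\pi i}\int_\Gamma t^{-\beta-1}\varphi(Nz/t)\,e^{t+NG(Nz/t)}\,dt,\\
\psi_1[\varphi](z)&=\frac1{2\pi i}\int_{-u_*}^0(-u)^\beta\varphi(u)e^{NF(u)}\frac{du}u,\qquad \re z>0,\\
\psi_2[\varphi](z)&=\frac1{2\pi i}\int_0^{u_*}u^\beta\varphi(u)e^{NF(u)}\frac{du}u,\qquad \re z<0 .
\end{align*}
In $\psi_0$ the loop is taken in $|t|>N|z|/u_*$, so $\psi_0$ is entire.

We continue $\psi_2$ to $\mathbb C\setminus[0,\infty)$ by letting the path leave $0$ in the direction $\arg u=\arg(-z)$. For $x>0$, the difference $\psi_{2,+}-\psi_{2,-}$ is an integral over a counterclockwise loop from $\arg u=-\pi$ to $\arg u=\pi$. The substitution $u=Nx/t$ turns it into $x^\beta\psi_0$. In the same way $\psi_1$ continues to $\mathbb C\setminus(-\infty,0]$, and $\psi_{1,+}-\psi_{1,-}=|x|^\beta\psi_0$. Returning to the real axis along $|u|=|z|$ shows that $\psi_1,\psi_2=O(|z|^\beta+|\log|z||)$ as $z\to0$, for fixed $N$.

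By Weierstrass division there is a matrix $H(z)$, analytic and bounded in a fixed disk around $0$, with $H(Z(\xi))\,(1,u,u^2)^T=\mathbf v(\xi)$. Its row $0$ is $(1,0,0)$. We have shown that
\[
M_*=\Phi(q_0)\sqrt{2\pi N}\;H(z)\,\big(\psi_k[u^lA]\big)_{l,k=0}^2\,\diag\big(1,(z-a)^\alpha h_1,(1-z)^\gamma h_2\big)
\]
is a local solution.

\begin{lemma}\label{lem:lap}
There are constants $u_*,r_0,K_0>0$ such that
\[
M_*=V\big(I+O(1/m)\big)\Lambda L\qquad\text{for }K_0(b+N^{-3/2})\le|z|\le2r_0 .
\]
For $|z|\ge r_0$ the error term has a full expansion in $1/N$, with coefficients smooth in the parameters.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that become arbitrarily small when we take $u_*$ small, then $K_0$ large and $r_0$ small. Let $v=u(\xi_2(z))$, which is a saddle point of $F$. Continue $v$ and $\psi_2$ across the positive axis to $|\arg(-z)|\le3\pi/2$. Since $|g_1|\asymp b^{1/3}$, we have $z=2g_2v^3(1+o(1))$. Thus $|\arg v|\le\pi/2+o(1)$ and $N|v|^2\asymp m$. Inserting $z=v^2G'(v)$ gives
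\begin{equation}\label{phase}
F(vt)-F(v)=\frac{(t-1)^2}t\sum_{k\ge1}g_kv^k\sum_{l<k}(k-l)t^l .
\end{equation}
The term $k=2$ is $2g_2v^2\,\Xi(t)$, where $\Xi(t)=t^2/2+1/t-3/2$.

The nonzero critical values of $\Xi$ have arguments $\pm5\pi/6$. For $|\vartheta|<5\pi/6$, the curve through $1$ on which $e^{i\vartheta}\Xi\ge0$ is therefore a smooth deformation of $(0,\infty)$. It leaves $0$ with argument $\vartheta$, tends to infinity with argument $-\vartheta/2$, and avoids $-2$. Take $\vartheta=\frac43\arg v$. On the part of this curve where $|vt|\le u_*$, \eqref{phase} gives
\[
F(vt)-F(v)=2g_2v^2\,\Xi(t)\big(1+O(|g_1/v|+u_*)\big),\qquad |\arg(v^2\Xi)|\le\pi/3+o(1).
\]
So $u=vt$ is a path of descent. It leaves $0$ within $\pi/3+o(1)$ of the direction $\arg(-z)$, and so it is admissible for $\psi_2$. It meets $|u|=u_*$ where $|\arg u|\le\pi/6+o(1)$. On the arc from there to $u_*$ we have $\re(F(u)-F(v))\le-cu_*^2$. Laplace's method now yields
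\begin{equation}\label{laplace}
\sqrt{2\pi N}\,\psi_2[u^lA]=-i\,v^{\beta+l}A(v)\Big(-\frac{dZ}{du}(v)\Big)^{-1/2}e^{NF(v)}\big(1+O(1/m)\big),
\end{equation}
with a full expansion if $|z|\ge r_0$. Here the powers are positive for $z<0$.

Since $d(Z/u+G)=dZ/u$, \eqref{Phi} gives $e^{NF(v)}=\Phi_2/\Phi(q_0)$. By the definitions of $A$ and $H$, the main terms in \eqref{laplace} produce exactly column $2$ of $V\Lambda$ and its continuation across $\Sigma_2$. Column $1$ is the mirror image, with $+i$ in place of $-i$.

Let $j=2$ if $\re z\ge0$ and $j=1$ otherwise. By \eqref{jump}, column $0$ of $M_*(I\mp w_j^{-1}\E_{j0})$ is $\mp w_j^{-1}$ times the continuation of column $j$ from the opposite half-plane. By \eqref{outjump} the same holds for $V\Lambda$, so this column is covered as well. The three numbers $u(\xi_k)/|z|^{1/3}$ are bounded and separated, so their Vandermonde matrix has a bounded inverse. The relative errors in \eqref{laplace} therefore combine to
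\[
M_*=V\big(I+O(1/m)\big)\Lambda\,(I\pm w_j^{-1}\E_{j0}).
\]
Finally, $F(v)=3g_2v^2(1+o(1))$ gives, for $\re z\ge0$,
\[
\log|\Phi_2/\Phi_0|=-3\sqrt3\,|g_2|N|v|^2\big(\sin\tfrac23|\arg z|+o(1)\big),
\]
and similarly for $\re z\le0$. So $\Lambda_j/(w_j\Lambda_0)=O(e^{-cm})$ where $\chi_j\ne1$, and the last factor may be replaced by $L$.
\end{proof}

\subsection{Final transformation}

Put $b_0=r_0/(2K_0)$. We use two families of disks.
\begin{enumerate}
\item[(I)] If $b\le b_0$: the disks $U_a$, $U_1$ and $U_*=\{|z|<2r_0\}$.
\item[(II)] If $T$ is large: the disks $U_a$, $U_0$, $U_b$ and $U_1$.
\end{enumerate}
For each disk $U$, let $M_U$ be its local solution, and let $\eta_U$ be a cutoff supported in $U$ and equal to $1$ on $\frac12U$. The matrix $M_U$ is invertible, since $\det M_U/\det(V\Lambda)$ is analytic in $U$ and close to $1$ on $\partial U$. Put
\[
M=M_\infty+\sum_U\eta_U(M_U-M_\infty),\qquad R=YM^{-1},\qquad W=(\db M)M^{-1}.
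\]
By the matching conditions $M$ is invertible. It has the jumps of $Y$, so $R$ is continuous and bounded, and
\begin{equation}\label{Req}
R(z)=I-\frac1\pi\int\frac{R(\zeta)W(\zeta)}{z-\zeta}\,d^2\zeta .
\end{equation}
The matrix $W$ vanishes in the disks $\frac12U$ and outside $\mathbb D$. We have $V^{-1}WV=O(1/(rm))$ on the annuli $U\setminus\frac12U$, and $V^{-1}WV=O(e^{-cm}/r)$ elsewhere.

In case (I), $W=O(1/N)$, and $W$ has a full expansion in $1/N$. Iteration of \eqref{Req} gives $R\sim I+\sum_{k\ge1}R_kN^{-k}$ uniformly. The $R_k$ are analytic in $|z|<r_0$ and smooth in the parameters. Hence, for $b\le b_0$ and $|z|<r_0$,
\begin{equation}\label{fixed}
P_\n(z)=\Phi(q_0)\sqrt{2\pi N}\sum_{l=0}^2(RH)_{0l}(z)\,\psi_0[u^lA](z),\qquad (RH)_{0l}=\delta_{0l}+O(1/N).
\end{equation}

In case (II), put $\widehat V=V(ib)^{-1}V$ and $\widehat R=V(ib)^{-1}RV(ib)$, and define $\widehat W$ like $\widehat R$. By \eqref{V1},
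\begin{equation}\label{Vhat}
\|\widehat V\|\,\|\widehat V^{-1}\|\lesssim(r/b)^{2/3}(r/d)^{1/2}.
\end{equation}
On the support of $W$ this is $\asymp m/T$. So $\widehat W=O(1/(Tr))$ on the four annuli, and $\widehat W=O(me^{-cm}/(Tr))$ elsewhere. Summing over dyadic values of $r$ gives $\sup_z\int\|\widehat W\|\,|z-\zeta|^{-1}d^2\zeta\lesssim1/T$. By \eqref{Req}, $\widehat R=I+O(1/T)$. In particular $R=I+O(1/N)$ if $b\ge b_0$.

\subsection{A global bound}

We now choose microscopic disks $\Od_e=\{|z-e|<\delta_e\}$. We always take $\delta_a=\delta_1=N^{-2}$. Near the origin there are two cases.
\begin{itemize}
\item If $T>T_0$, we take $\delta_0=K_1bT^{-2}$ and $\delta_b=bT^{-2/3}$.
\item If $T\le T_0$, we take $\delta_0=K_2N^{-3/2}$, and there is no disk $\Od_b$.
\end{itemize}
The constants $K_1,T_0,K_2$ are taken large, in this order. Then $\Od_0$ contains all the points $z/(\sigma N^{3/2})$ that occur in Theorems \ref{thm:main} and \ref{thm:exp}. In the first case (II) applies and $2\Od_e\subset U_e$. In the second case $\delta_0\ge K_0(b+N^{-3/2})$. We have $m\asymp1$ on $2\Od_e\setminus\Od_e$. Put $\mathbb D'=\mathbb D\setminus\bigcup_e\Od_e$.

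\begin{proposition}\label{prop:bound}
The matrix $V^{-1}Y\Lambda^{-1}$ and its inverse are bounded on $\mathbb D'$.
\end{proposition}

\begin{proof}
The determinant is $1$, so it is enough to bound the matrix itself. It equals $(V^{-1}RV)(V^{-1}M\Lambda^{-1})$. Suppose that $b\le b_0$ and $|z|\ge K_0(b+N^{-3/2})$, and use (I). The second factor is bounded by \eqref{match} and Lemmas \ref{lem:est} and \ref{lem:lap}. The first is $I+O(\omega^2/N)$, and $\omega^2\lesssim N$ there.

At the remaining points of $\mathbb D'$ we have $T>T_0$ and $r\asymp b$, and we use (II). The second factor is again bounded. The first is $\widehat V^{-1}\widehat R\widehat V$. It is bounded by \eqref{Vhat}, since $(r/d)^{1/2}\lesssim T$.
\end{proof}

\section{Comparison of H\"older weights with analytic weights}\label{sec:H}

\subsection{Choice of the analytic weights}

Let $f_j\in C^s$. We extend $f_j$ to a compactly supported $C^s$ function on $\mathbb R$ and take a pseudoanalytic extension \cite{Dy}. This is a continuous function $f_j$, supported in $\mathbb D$ and $C^1$ off $\mathbb R$, with
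\[
f_j(\bar z)=\overline{f_j(z)},\qquad |\db f_j(z)|\lesssim|\im z|^{s-1},\qquad |f_j(z)-\mathcal T_ef_j(z)|\lesssim|z-e|^s\quad(e\in\mathbb R).
\]
Here $\mathcal T_e$ denotes the Taylor polynomial at $e$ of degree less than $s$.

Put $\mu=-\db(f_j\circ Z)$ on $\Omega_j$, $j=1,2$, and $\mu=0$ on $\Omega_0$. Let $s'=\min(s,1)$. We claim that for $e=a,0,b,1$ and $t'\lesssim1$,
\begin{equation}\label{mass}
\int_{|\xi'-q_e|\le t'}\frac{|\mu(\xi')|}{|\xi-\xi'|}\,d^2\xi'\lesssim\frac{t'}{t'+|\xi-q_e|}\,\big(t'^2(t'+r(e)^{1/3})\big)^s .
\end{equation}
Indeed, $|\mu|\lesssim|\nabla\im Z|\,|\im Z|^{s-1}$. Put $y'=t'^2(t'+r(e)^{1/3})$, and consider a disk of radius $\varrho\lesssim t'$ within distance $O(t')$ of $q_e$. On its intersection with the support of $\mu$, \eqref{fact} shows that $\im Z$ is $O(y')$ and varies by $O(y'\varrho/t')$. The level sets of $\im Z$ are algebraic curves of bounded degree, so they have length $O(\varrho)$ in the disk. By the coarea formula, the integral of $|\mu|$ over the disk is $O(\varrho\,(\varrho/t')^{s'}y'^s)$. Summation over dyadic disks around $\xi$ gives \eqref{mass}.

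It also follows that $\lambda(\xi)=\frac1\pi\int\mu(\xi')(\xi-\xi')^{-1}d^2\xi'$ is continuous on $\mathbb C$. It is analytic in $\Omega_0$, and $\lambda+f_j\circ Z$ is analytic in $\Omega_j$. By Cauchy's formula it agrees with \eqref{lam} on $\Omega_0$. Let
\[
k=\lceil2s\rceil,\qquad \Pi(\xi)=\Big(\frac{\xi(\xi-q_a)(\xi-q_1)}{(\xi+\nu_1)^3}\Big)^k,\qquad
\lambda^\sharp(\xi)=\frac1\pi\int\frac{\Pi(\xi)}{\Pi(\xi')}\,\frac{\mu(\xi')}{\xi-\xi'}\,d^2\xi' .
\]
Since $k<2s+1$, we have $\int|\mu/\Pi|\lesssim1$. Hence $\tilde\lambda=\lambda-\lambda^\sharp$ is a real polynomial in $1/(\xi+\nu_1)$ of degree at most $3k$, with bounded coefficients and no constant term.

Let $\tilde f_1$ be the real polynomial with $\tilde f_1(0)=0$ for which $\tilde\lambda+\tilde f_1\circ Z$ is regular at $-\nu_1$, and let $\tilde f_2=0$. These define a bounded family of analytic weights $\tilde w_j$, whose function \eqref{lam} is $\tilde\lambda$. A tilde will mark the objects attached to them. In this section $\Lambda$ always refers to $\tilde w_j$. We put $f_j^\sharp=f_j-\tilde f_j$.

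\begin{lemma}\label{lem:flat}
Let $Z(\xi)\in\mathbb D$. For $e=a,b,1$ and $t=|\xi-q_e|$,
\begin{equation}\label{flat1}
|\lambda^\sharp(\xi)|\lesssim t^{2s}\log\big(2+r(e)^{1/3}/t\big).
\end{equation}
If $0<s''\le1$ and $s''<2s$, then for $t=|\xi-q_0|\lesssim b^{1/3}$,
\begin{equation}\label{flat2}
|\lambda^\sharp(\xi)-\lambda^\sharp(q_0)|\lesssim b^{2s/3}(t/b^{1/3})^{s''}.
\end{equation}
In particular, $|\lambda_1-\tilde\lambda'(q_0)|\lesssim b^{(2s-1)/3}$ if $s>1/2$.
\end{lemma}

\begin{proof}
For \eqref{flat1} we may assume that $q_e$ is the zero of $\Pi$ nearest to $\xi$. By \eqref{mass}, with a sum over dyadic $t'\lesssim1$,
\[
|\lambda^\sharp(\xi)|\lesssim t^k+t^k\sum_{t'}\frac{t'^{\,2s-k+1}(t'+r(e)^{1/3})^s}{t+t'} .
\]
As $2s\le k<2s+1$, the terms with $t'\le t$ contribute $O(t^{2s})$. The others contribute at most $t^{2s}\sum_{t'>t}(t'+r(e)^{1/3})^s$. This gives \eqref{flat1}.

Take a disk around $q_0$ whose radius is a small multiple of $b^{1/3}$. There $\lambda^\sharp$ is the Cauchy transform of the restriction of $\mu$, plus an analytic function. The latter is $O(b^{2s/3})$ by \eqref{mass} and \eqref{flat1}, so it obeys \eqref{flat2} on the disk of half the radius. By \eqref{mass}, the increment of the former is at most a constant times $\sum_{t'\lesssim b^{1/3}}t'^{\,2s}\,t/(t+t')$, and $t/(t+t')\le(t/t')^{s''}$. Outside the smaller disk, \eqref{flat2} follows from \eqref{flat1}.

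The last assertion follows from \eqref{flat2} with $s''=1$, or from \eqref{flat1} if $b=0$.
\end{proof}

Define
\[
\Theta(z)=r^{2s/3}(d/r)^{s'/2}\ \text{ if }d(z)=|z|,\qquad \Theta(z)=r^{2s/3}(d/r)^s\log(2r/d)\ \text{ otherwise}.
\]
Note that $d^s\lesssim\Theta$. By Lemma \ref{lem:flat},
\begin{equation}\label{osc}
|\lambda^\sharp(\xi_l)|+|\lambda^\sharp(q_0)|\lesssim r^{2s/3}\ \text{ in }\mathbb D,\qquad
|\lambda^\sharp(\xi_l)-\lambda^\sharp(q_e)|\lesssim\Theta\ \text{ in }U_e .
\end{equation}
The first bound holds for all three branches, the second for the two that meet at $e$.

\subsection{Intertwining the jumps}

We construct a matrix $B$ such that $\mathbf yB$ has the jumps of $\widetilde Y$. Put
\[
S_0=e^{\lambda^\sharp(\xi_0)},\qquad S_j=e^{\lambda^\sharp(\xi_j)+f_j^\sharp},\qquad \rho_j=e^{-f_j^\sharp}S_j/S_0\qquad(j=1,2),
\]
and $S=\diag(S_0,S_1,S_2)$. The $S_l$ are analytic and nonzero on their sheets, and $S_0(\infty)=1$. Also $\db\rho_j=-\rho_j\db f_j$, and $\rho_{j,+}\rho_{j,-}=1$ on $\Sigma_j$. On $\Sigma_j$ the components $0$ and $j$ of $\mathbf yS^{-1}$ have the jump matrix
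\[
\begin{pmatrix}\rho_{j,+}&\tilde w_j\\0&\rho_{j,-}\end{pmatrix}
=\begin{pmatrix}1&0\\(\rho_{j,-}-1)/\tilde w_j&1\end{pmatrix}
\begin{pmatrix}1&\tilde w_j\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\(\rho_{j,+}-1)/\tilde w_j&1\end{pmatrix}.
\]
On $(0,b)$ the jump matrix is $I+\rho_2^{-1}\tilde w_2\E_{02}$. So away from the branch points we can use
\[
B_\infty=S^{-1}\Big(I\mp\sum_{j=1}^2\chi_j\frac{\rho_j-1}{\tilde w_j}\E_{j0}\mp\tfrac12\chi_0(\rho_2^{-1}-1)\tilde w_2\E_{02}\Big),\qquad\pm\im z>0 .
\]

In $2\Od_e$ we avoid dividing by $\tilde w_j$. Call a sheet \emph{active} if it has a branch point in $\Od_e$. Sheet $0$ is always active. Put $\hat S_0=e^{\lambda^\sharp(q_e)}$. For $j=1,2$ put $\hat S_j=\hat S_0\exp(\mathcal T_ef_j^\sharp)$ if sheet $j$ is active, and $\hat S_j=S_j$ otherwise. These functions are analytic in $2\Od_e$. Let $\hat\rho_j=e^{-f_j^\sharp}\hat S_j/\hat S_0$. Let $\hat\chi_j$ be a lens cutoff for the whole interval $\Delta_j$, defined like $\chi_j$ but with $b$ replaced by $0$. In $2\Od_e$ we can use
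\[
B_e=\hat S^{-1}\Big(I\mp\tfrac12\sum_{j=1}^2\hat\chi_j(\hat\rho_j^{-1}-1)\tilde w_j\E_{0j}\Big).
\]
With cutoffs $\eta_e$ supported in $2\Od_e$ and equal to $1$ on $\Od_e$, we set $B=B_\infty+\sum_e\eta_e(B_e-B_\infty)$.

On $2\Od_e\setminus\Od_e$, an active sheet $j$ has $|\tilde w_j\Lambda_0/\Lambda_j|\asymp1$, because $m\asymp1$. It also has $\hat\rho_j-1=O(\delta_e^s)$ in $2\Od_e$. An inactive sheet occurs in the sum defining $B_e$ only for $e=0$, $j=2$, $T>T_0$. In that case $\hat\rho_2-1=O(b^{2s/3})=O(T\Theta)$, and the factor $T$ is absorbed by \eqref{gap}. The same remark applies to $\rho_2$ in $\mathcal L_0\cap U_0\cap\mathbb D'$. Hence \eqref{band}, \eqref{gap} and \eqref{osc} give $\Lambda(B_e-B_\infty)\Lambda^{-1}=O(\Theta)=o(1)$ on these annuli. It follows that $\Lambda B\Lambda^{-1}$ and its inverse are bounded on $\mathbb D'$, and that there
\begin{equation}\label{src}
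\|\Lambda(\db B)\Lambda^{-1}\|(\zeta)\lesssim\mathsf v(\zeta):=|\im\zeta|^{s-1}e^{-cm|\im\zeta|/d}+\Theta\,e^{-cm}/d .
\end{equation}

\subsection{The comparison estimate}

\begin{proposition}\label{prop:comp}
Let $\mathcal E=N^{-s}(1+T)^{s-s'}$ if $s\ne1$, and $\mathcal E=N^{-1}\log(2+T)$ if $s=1$. Then
\[
P_\n/C_\n=\widetilde P_\n/\widetilde C_\n+O(\mathcal E)\qquad\text{uniformly in }\Od_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: an integral inequality.} The row vector $\mathbf yB\widetilde Y^{-1}$ is continuous across the real line. It is $O(|z-e|^{c-1})$ at $e=a,0,1$, and it tends to $(1,0,0)$ at infinity. The Cauchy--Pompeiu formula gives
\begin{equation}\label{CP}
\mathbf y(z)B(z)=\tilde{\mathbf y}(z)+\frac1\pi\int_{\mathbb D}\frac{\mathbf y(\zeta)\,\db B(\zeta)\,\widetilde Y(\zeta)^{-1}\widetilde Y(z)}{z-\zeta}\,d^2\zeta .
\end{equation}
Let $\mathcal M=\sup_{\mathbb D'}\|\mathbf y\Lambda^{-1}\|/\omega$. This is finite, since the weights are H\"older continuous away from $a,0,1$. Take $z\in\mathbb D'$ and multiply \eqref{CP} on the right by $\Lambda(z)^{-1}$. For $\zeta\in\mathbb D'$, Proposition \ref{prop:bound} and \eqref{src} bound the numerator by a constant times $\mathcal M\,\mathsf v(\zeta)\,\omega(\zeta)\|V(\zeta)^{-1}V(z)\|$.

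For $\zeta\in\Od_e$ the numerator is a sum over $j=1,2$ of bounded multiples of
\[
\db\big[\hat\chi_j(\hat\rho_j^{-1}-1)\big]\,\tilde w_j(\zeta)\cdot P_\n(\zeta)\big(\text{row $j$ of }\widetilde Y(\zeta)^{-1}\big)\widetilde Y(z)\Lambda(z)^{-1}.
\]
The part after the dot is a polynomial in $\zeta$. We bound it by its maximum on $\partial\Od_e$, where Proposition \ref{prop:bound} applies. Accordingly, inside $\Od_e$ we give $d,r,m,\Theta$ their values at a point of $\partial\Od_e$, and we put
\[
\mathsf v(\zeta)=\Big(\frac{|\zeta-e|}{\delta_e}\Big)^{\beta_e}\Big(|\im\zeta|^{s-1}+\frac\Theta{|\zeta-e|}\Big),\qquad(\beta_a,\beta_0,\beta_b,\beta_1)=(\alpha,\beta,0,\gamma).
\]
With \eqref{V2} and $t=|z-\zeta|$ we obtain
\begin{equation}\label{ineq}
\frac{\|(\mathbf yB-\tilde{\mathbf y})\Lambda^{-1}\|(z)}{\omega(z)}\lesssim\mathcal M\,\mathcal I(z),\qquad
\mathcal I(z)=\int_{\mathbb D}\mathsf v\,\Big(\frac1t+\frac1{\sqrt{td}}+\frac1{\sqrt{dr}}\Big)d^2\zeta,
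\end{equation}
where $\mathsf v,d,r$ are evaluated at $\zeta$.

\emph{Step 2: $\mathcal M$ is bounded.} Divide $\mathbb D$ into $O(\log N)$ cells. These are the disks $2\Od_e$ and, outside them, the dyadic annuli around the nearest branch point. A cell has diameter $O(d)$, and $d,r,m,\Theta$ are constant on it up to bounded factors. Put $J=(d/m)^s+\Theta e^{-cm}$. Integrating first in $\re\zeta$, and using $\beta_e>-1$ near the centers of the disks, we get for $z\in\mathbb D'$
\[
\int_{\rm cell}\mathsf v\,d^2\zeta\lesssim dJ,\qquad \int_{\rm cell}\frac{\mathsf v}t\,d^2\zeta\lesssim J\log(2+m).
\]
Write $x=d/r$. The definitions of $m$ and $\Theta$ give
\begin{equation}\label{table}
N^sJ\lesssim\begin{cases}
r^{s/3}+m^se^{-cm}&\text{if }x\asymp1,\\
x^{s/2}+m^se^{-cm}&\text{in }U_a\cup U_1,\\
x^{s/2}+T^{s-s'}m^{s'}e^{-cm}&\text{in }U_0,\text{ if }T>T_0,\\
x^{-s/2}\big(1+m^se^{-cm}\log T\big)&\text{in }U_b,\text{ if }T>T_0.
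\end{cases}
\end{equation}
In the last case $m\asymp Tx^{3/2}\gtrsim1$. Since $T\lesssim N$, every $J$ is $O(N^{-s'/2})$. The bracket in \eqref{ineq} is $O(1/t+1/d)$, so $\sup\mathcal I\to0$. By Proposition \ref{prop:bound}, $\|\tilde{\mathbf y}\Lambda^{-1}\|\lesssim\omega$. Thus \eqref{ineq} gives $\mathcal M\lesssim1+o(1)\mathcal M$, and $\mathcal M\lesssim1$.

\emph{Step 3: the sharp bound.} Let $z\in\partial\Od_0$. The cells that meet $2\Od_0$ have $m\asymp1$, and on all other cells $t\gtrsim d$. So every cell contributes $O(J)$ to $\mathcal I(z)$. The cells in $U_b$ have $t\gtrsim r$ when $T>T_0$, and they contribute only $O(x^{1/2}J)$.

Over dyadic scales the first three lines of \eqref{table} sum to $O((1+T)^{s-s'})$. The last line, multiplied by $x^{1/2}$, sums to at most a constant times
\[
\sum_{\substack{x\text{ dyadic}\\ T^{-2/3}\lesssim x\le1}}x^{(1-s)/2}+T^{(s-1)/3}\log T\lesssim N^s\mathcal E .
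\]
Hence $\mathcal I(z)\lesssim\mathcal E$.

On $\partial\Od_0$, component $0$ of $\mathbf yB$ is $e^{-\lambda^\sharp(q_0)}P_\n=\widetilde C_\n P_\n/C_\n$. There we also have $\omega\asymp N^{1/2}$, $|D_0|\asymp N^\beta$ and $|\Phi_0|\asymp|\Phi(q_0)|$, so that $\omega|\Lambda_0|\asymp\widetilde C_\n$. Now \eqref{ineq} proves the claim on $\partial\Od_0$, and the maximum principle extends it to $\Od_0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:exp}}

Put $z_N=z/(\sigma N^{3/2})$.

\emph{Analytic weights, $b\le b_0$.} Put $X=z/t$ and $u=X/(\sigma\sqrt N)$. Then \eqref{fixed} reads
\begin{gather*}
\frac{(-1)^{n_2}P_\n(z_N)}{C_\n}=\frac1i\int_\Gamma t^{-\beta-1}e^{t+\tau^\circ X-X^2/2}\,\mathcal A\,dt,\\
\mathcal A=\frac{A(u)}{A(0)}\exp\Big(N\sum_{k\ge3}g_ku^k\Big)\sum_{l=0}^2(RH)_{0l}(z_N)\,u^l .
\end{gather*}
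Both $X$ and $\tau^\circ X=Ng_1u$ are bounded on $\Gamma$. By Proposition \ref{prop:Z}, $Ng_3u^3=O(|Ng_1u|\,|u|^2)=O(1/N)$. Hence $\mathcal A=e^{\kappa u}+O(1/N)$. This is \eqref{main} with error $O(1/N)$.

Taylor's formula and the expansion of $R$ give $\mathcal A\sim\sum_kN^{-k/2}\mathcal P_k(z,X)$ with polynomials $\mathcal P_k$. Under the integral sign, multiplication by $X$ acts as $\partial_\tau$. Since bounded $\tau^\circ$ forces $b\to0$, this proves Theorem \ref{thm:exp} for analytic weights, to all orders.

\emph{Analytic weights, $b\ge b_0$.} Now $z_N=O(N^{-2})$, and $Y=(I+O(1/N))M_0$ at $z_N$. Put $x=N^2g_1z_N=\tau^\circ z$. In \eqref{bessel} we have
\[
\phi^2=4x(1+O(z_N)),\qquad \Phi_0e^{-\phi}=\Phi(q_0)(1+O(Nz_N)).
\]
Since $V_{00}D_0=(u/Z)^\beta A(u)(dZ/du)^{-1/2}$, component $0$ of $\mathbf a(0)$ is $2^{-1/2}A(0)g_1^{-\beta/2-1/4}$. The term with $\mathbf b$ carries an extra factor $1/N$. Therefore
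\[
(-1)^{n_2}P_\n(z_N)/C_\n=2\pi x^{-\beta/2}I_\beta(2\sqrt x)+O(1/N).
\]
This equals $Q(z;\tau_\n)+O(1/N)$, because $z^2$ and $(\tau_\n-\tau^\circ)z$ are $O(1/N)$.

\emph{Weights in $C^s$.} We apply the above to $\widetilde P_\n$ and use Proposition \ref{prop:comp}. For bounded $\tau^\circ$ we have $\mathcal E\asymp N^{-s}$. So Theorem \ref{thm:exp} holds with the polynomials $\mathcal P_k$ of the weights $\tilde w_j$.

In general $\mathcal E+1/N\lesssim\varepsilon_N$, since $T\lesssim N$. This gives \eqref{main} with $\tilde\tau_\n$, formed from $\tilde\lambda'(q_0)$, in place of $\tau_\n$. In the range considered $|\partial_\tau Q|\lesssim|z|\lesssim(1+T)^{-1/2}$. Passing to $\tau_\n$ therefore costs
\[
O\big(N^{-1/2}(1+T)^{-1/2}\,|\lambda_1-\tilde\lambda'(q_0)|\big).
\]
For $s\le1/2$ this is $O(N^{-1/2})$. For $s>1/2$ it is $O(N^{-s}(1+T)^{s-1})$ by Lemma \ref{lem:flat}. Both are $O(\varepsilon_N)$. \qed

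\subsection{Proof of Theorem \ref{thm:sharp}}

(a) Let $\mathcal R_n(f)$ be the remainder at $z=0$ when $f_1=0$ and $f_2=f$. It is continuous in $f\in C^s$. Fix a real polynomial $f$, with matrix $Y$ and polynomial $P$. Let $g$ be smooth and supported in $\mathcal J=[\frac13,\frac23]$, and let $P^g$ be the polynomial for $f+g$. The Plemelj formula, applied to $\mathbf y^gY^{-1}$, gives
\begin{equation}\label{var}
P^g(z)=P(z)-\int_{\mathcal J}\mathbb K(z,x)(e^{g(x)}-1)P^g(x)\,dx,\qquad
\mathbb K(z,x)=\frac{w_2(x)\big(Y(x)^{-1}Y(z)\big)_{20}}{2\pi i(z-x)} .
\end{equation}
On $\mathcal J$ we have $Y_+=RV_+\Lambda_+(I+w_2^{-1}\E_{20})$, where $R=I+O(1/N)$ is analytic near $\mathcal J$. The numerator of $\mathbb K$ vanishes on the diagonal. Hence
\[
|\mathbb K(x',x)\Lambda_0(x)/\Lambda_0(x')|\lesssim\min(N,|x-x'|^{-1})\qquad(x,x'\in\mathcal J).
\]
If $\|g\|_\infty\lesssim N^{-s}$, then \eqref{var} yields $P^g=P+O(N^{-s}\log N\,|\Lambda_0|)$ on $\mathcal J$.

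Since $\psi_0[u^lA](0)=0$ for $l\ge1$, column $0$ of $Y(0)$ is $P(0)(\mathbf v(q_0)+O(1/N))$. Write $\Phi_{0,+}/\Phi_{2,+}=e^{iN\vartheta}$ on $\mathcal J$. Then $\vartheta'\neq0$, by \eqref{herg} and \eqref{Phi}. Multiplying out, we find
\[
\mathbb K(0,x)P(x)/P(0)=\varphi_0(x)+2\re\big(\varphi_1(x)e^{iN\vartheta(x)}\big)+O(1/N),
\]
where $\varphi_0,\varphi_1$ are smooth and independent of $N$. By \eqref{szk}, $|\varphi_1|=|\xi_{0,+}'|/(2\pi|\xi_{0,+}-q_0|)>0$.

Take $g=\delta N^{-s}\chi\re(\varphi_1e^{iN\vartheta})$, with $\delta>0$ and a smooth bump $\chi\ge0$ on $\mathcal J$. Then $\|g\|_{C^s}\lesssim\delta$, and \eqref{var} gives
\[
P^g(0)/P(0)=1-\delta N^{-s}\Big(\int\chi|\varphi_1|^2dx+o(1)\Big).
\]
The main term at $z=0$ depends on $f$ only through $\lambda_0$ and $\tilde\lambda$, and it does so smoothly. By \eqref{flat1} these are determined by finitely many derivatives of \eqref{lam} at the points $q_e$. Adding $g$ changes those derivatives by integrals of $g$ against smooth functions, which are $O(N^{-s-1})$. So $|\mathcal R_n(f+g)-\mathcal R_n(f)|\ge c(f)\,\delta n^{-s}$ for all large $n$.

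Consequently each of the open sets
\[
\{f:\ |\mathcal R_n(f)|>l\,\epsilon_nn^{-s}\text{ for some }n\ge l\},\qquad l=1,2,\dots,
\]
is dense in the closure of the polynomials in $C^s$. By Baire's theorem they have a common element.

(b) Integration by parts shows that $P_{n,n}$ is a multiple of
\[
\frac1{n!}\frac{d^n}{dz^n}\big(z^n(1-z^2)^n\big)=\sum_k(-1)^k\binom nk\binom{n+2k}{2k}z^{2k}.
\]
For a power series $\sum a_kz^k$, the quotient $a_0a_4/a_2^2$ is unchanged by scaling the function or the variable. For $P_{n,n}$ it equals $\frac1{12}(1+3/n+O(n^{-2}))$. For $Q(\cdot\,;\tau)$ with $\beta=0$ it equals $\frac1{12}+O(\tau^2)$, by \eqref{Q}. If the sequences existed, the coefficient of $z$ would force $\tau_n'=o(1/n)$. The quotient for $P_{n,n}$ would then be $\frac1{12}+o(1/n)$, a contradiction. \qed

\subsection{Proof of \eqref{diag} and Corollary \ref{cor}}

Let $\mathsf c(t)=t(t-a)(t-1)$. The map $t-\mathsf c/\mathsf c'$ has poles at $t_\pm$ with positive residues. Its critical points are the fixed points $a,0,1$ and the midpoint of the poles. So it becomes \eqref{Z}, with $\nu_1=\nu_2=\frac12$, under the substitution $t=\frac{a+1}3+(t_+-t_-)\xi$. We find
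\[
u=\frac{2\mathsf c}{\mathsf c'},\qquad \ell^2p=\frac4{27}\mathsf c',\qquad u'(q_0)=3\ell,\qquad g_1=\frac{1+a}{4|a|},\qquad g_2=-\frac1{8|a|},
\]
which gives \eqref{diag}.

Now let $a=-1+2\tau\epsilon$ with $\epsilon=(2n)^{-1/2}$. Up to errors $O(\epsilon^2)$, the variable in \eqref{main} is $z(1+\tau\epsilon)$, and
\[
\tau_\n=\tau+(\tau^2+2\kappa)\epsilon,\qquad C_\n/C_n=1+\Big(2\tau\frac{\Upsilon'(-1)}{\Upsilon(-1)}-\frac43\tau^3\Big)\epsilon .
\]
The formula in the corollary follows from Theorem \ref{thm:main}.

Suppose that its leading term vanishes identically in $z$, and use the series \eqref{Q}. The constant coefficient shows that the last two terms of the operator cancel. The coefficient of $z$ then gives $\tau^2+2\kappa=-\tau^2$. The coefficient of $z^2$ gives $2\tau(\tau^2-1)-2\tau^3=0$. Hence $\tau=\kappa=0$. \qed

\end{document}
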